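\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
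\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Abelian covers and the Rabinowitsch trick]
{Finite Betti numbers of abelian covers via the Rabinowitsch trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Suciu, Yang, and Zhao, which extends
work of Dwyer and Fried. A regular abelian cover of a CW-complex with finite
$k$-skeleton has finite Betti numbers up to degree $i\le k$ if and only if
only finitely many characters of the deck group lie in the $i$-th
characteristic variety. The proof consists of splitting a surjection onto a
projective module and inverting a polynomial in one deck transformation.
It needs no spectral sequences, local rings, or support varieties, and
torsion in the deck group requires no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

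\section{Introduction}
\label{sect:intro}

An infinite cover of a finite complex may have infinite Betti numbers.
When the deck group is abelian, homology with coefficients in rank~$1$ local
systems on the base decides whether this happens. The purpose of this note is
to prove that fact by elementary means.

\subsection{Abelian covers and characteristic varieties}
\label{subsec:notation}

Throughout, $X$ is a connected CW-complex having finitely many cells in each
dimension up to some $k\ge 1$, and $H=H_1(X,\Z)$. For an abelian group $A$,
an epimorphism $\nu\colon H\surj A$ determines a regular cover $X^{\nu}\to X$
with deck group $A$. These covers are indexed by
$\Gamma(H,A)=\Epi(H,A)/\Aut(A)$. Following \cite{SYZ}, the
\emph{generalized Dwyer--Fried sets} are
\[
\Omega^i_A(X)=\{[\nu]\in\Gamma(H,A) \mid
b_j(X^{\nu})<\infty \text{ for } 0\le j\le i\}.
\]

Each character $\chi\in\wH=\Hom(H,\C^*)$ gives a one-dimensional
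$\C[H]$-module $\C_{\chi}$. If $X^{\ab}$ denotes the universal abelian cover,
then $H_*(X,\C_\chi)$ is the homology of
$C_\bullet(X^{\ab},\C)\otimes_{\C[H]}\C_\chi$. The
\emph{characteristic varieties} of $X$ are
\[
V^i(X)=\{\chi\in\wH \mid H_j(X,\C_{\chi})\ne 0
\text{ for some } 1\le j\le i\}.
\]
An epimorphism $\nu$ induces an injection $\hat\nu\colon\wA\inj\wH$,
$\rho\mapsto\rho\circ\nu$.

\subsection{The finiteness criterion}
\label{subsec:criterion}

The following is the main theorem of Suciu, Yang, and Zhao
\cite[Theorem~10.5]{SYZ}, under the same hypotheses as in their paper.

\begin{thm}[Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}]
\label{thm:intro}
For every abelian group $A$ and every $i\le k$,
\begin{align*}
\Omega^i_A(X)
&=\{[\nu]\in\Gamma(H,A)\mid \im(\hat\nu)\cap V^i(X)\text{ is finite}\}\\
&=\Gamma(H,A)\setminus
\{[\nu]\mid \dim(\im(\hat\nu)\cap V^i(X))>0\}.
\end{align*}
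\end{thm}

\subsection{Earlier proofs}
\label{subsec:earlier}

Dwyer and Fried \cite{DF} treated free abelian covers of finite complexes,
in terms of the supports of the Alexander invariants. Papadima and Suciu
\cite{PS10} translated their criterion into the language of characteristic
varieties; see also \cite{Su}. The proof of Theorem~\ref{thm:intro} in
\cite{SYZ} has three parts.
\begin{enumerate}
\item \label{old1}
The supports of the homology of $X^{\nu}$ are compared with those for
$X^{\ab}$ \cite[Theorem~9.2]{SYZ}. The cases where $H$ is torsion-free,
finite, or arbitrary are handled separately.
\item \label{old2}
Supports are identified with characteristic varieties
\cite[Theorem~3.6]{PS10}. The proof localizes at each maximal ideal and
argues by induction on the degree, using Nakayama's lemma and the K\"unneth
spectral sequence. It follows an approach of Dimca and Maxim \cite{DM}.
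\item \label{old3}
A finitely generated $\C[A]$-module is shown to be finite-dimensional exactly
when its support is finite \cite[Proposition~9.3]{SYZ}. This uses induction
on the number of generators and Noether normalization.
\end{enumerate}
Part~\eqref{old1} can be skipped, because \cite[Theorem~3.6]{PS10} applies
directly to any abelian cover, as does its algebraic version
\cite[Theorem~2.5]{PS14}. Parts \eqref{old2} and \eqref{old3} together form
the shortest earlier proof known to us, and they are the closest precedent
for this note.

\subsection{Inverting a polynomial}
\label{subsec:approach}

We avoid both \eqref{old2} and \eqref{old3} by never computing a support.
Each side of the criterion says that every generator $a$ of $A$ satisfies a
nonzero polynomial $p$. On one side, $p(a)$ acts nilpotently on the homology
of the cover. On the other, $p(a)$ vanishes on the characters at which
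homology jumps. After $p(a)$ is inverted, these conditions say respectively
that a chain complex is acyclic in low degrees, and that all its evaluations
at characters are. Their equivalence comes from splitting off the bottom of
the complex, one degree at a time. Both implications of the theorem are
obtained at once.

Thus the spectral sequence and its $\Tor$ groups are replaced by a direct sum
decomposition. Nakayama's lemma is replaced by the existence of a simple
quotient, and part~\eqref{old3} by a count of monomials. Apart from the
exactness of tensoring with $R[1/f]$, we quote two results from commutative
algebra \cite[Corollaries 7.7 and 7.10]{AM}. For a finitely generated
commutative $\C$-algebra $R$, they read as follows.
\begin{itemize}
\item \emph{Hilbert's basis theorem}: $R$ is Noetherian.
\item \emph{The weak Nullstellensatz}: $R/\m=\C$ for every maximal ideal $\m$.
\end{itemize}

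The devices we use are classical. Inverting an element to pass from the weak
Nullstellensatz to the strong one is due to Rabinowitsch \cite{Ra}.
Lemma~\ref{lem:acyclic} is folklore. Its proof is the usual argument that an
acyclic, bounded-below complex of projective modules splits; see \cite{Ha}
for related results on flat complexes. Testing finiteness one variable at a
time is standard for zero-dimensional ideals \cite[Chapter~5, \S3]{CLO}.
Our contribution is only to combine these into a shorter proof of
Theorem~\ref{thm:intro}.

\subsection{Organization of the paper}
\label{subsec:org}

The algebra is in \S\ref{sect:null}, and Theorem~\ref{thm:intro} is deduced
from it in \S\ref{sect:covers}. Section~\ref{sect:further} contains comments
that the proof does not depend on.

\section{A Nullstellensatz for chain complexes}
\label{sect:null}

In this section we determine which scalars act nilpotently on the low-degree
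homology of a complex of projective modules.

\subsection{Evaluation at characters}
\label{subsec:setup}

Let $R$ be a finitely generated commutative $\C$-algebra. A \emph{character}
of $R$ is a $\C$-algebra map $\rho\colon R\to\C$; it makes $\C$ into an
$R$-module $\C_\rho$. Let $C$ be a chain complex of projective $R$-modules
with $C_j=0$ for $j<0$, and write $C(\rho)=C\otimes_R\C_\rho$. Fix an integer
$i$, and put
\begin{equation}
\label{eq:msigma}
M=\bigoplus_{j\le i}H_j(C),\qquad
\Sigma=\{\rho \mid H_j(C(\rho))\ne 0\text{ for some } j\le i\}.
\end{equation}
Throughout this section, we assume that the $R$-module $M$ is finitely
generated.

\begin{lemma}
\label{lem:acyclic}
$M=0$ if and only if $\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i<0$ both conditions hold, so let $i\ge 0$.

Suppose $H_0(C)\ne 0$, so that $M\ne 0$. Being finitely generated, $H_0(C)$
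has a maximal proper submodule. The quotient by it is $R/\m$ for some maximal
ideal $\m$, and so is $\C_\rho$ for some character $\rho$. Then
$H_0(C(\rho))=H_0(C)\otimes_R\C_\rho$ maps onto $\C_\rho$. Hence
$\rho\in\Sigma$, and both conditions fail.

Suppose $H_0(C)=0$. Then $\partial_1$ maps $C_1$ onto the projective module
$C_0$, so $C_1=\ker\partial_1\oplus P$ with $\partial_1\colon P\to C_0$ an
isomorphism. Therefore
\[
C=\big(\cdots\to C_3\to C_2\to\ker\partial_1\big)\oplus
\big(P\xrightarrow{\ \cong\ }C_0\big).
\]
The second summand is acyclic and stays so after tensoring with any
$\C_\rho$, so discarding it changes neither $M$ nor $\Sigma$. The first
summand is a complex of projective modules starting in degree~$1$. Lower its
degrees by one and apply the case $i-1$.
\end{proof}

\subsection{The Rabinowitsch trick}
\label{subsec:rabinowitsch}

Applied with one element inverted, the lemma gives a more flexible statement.

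\begin{prop}
\label{prop:null}
An element $f\in R$ acts nilpotently on $M$ if and only if $\rho(f)=0$ for
all $\rho\in\Sigma$.
\end{prop}

\begin{proof}
The algebra $R'=R[1/f]$ is finitely generated, and $C'=C\otimes_R R'$ is a
complex of projective $R'$-modules. Let $M'$ and $\Sigma'$ be defined from
$C'$ as in \eqref{eq:msigma}.

By exactness, $M'=M[1/f]$. Since $M$ is finitely generated, so is $M'$, and
$M'=0$ precisely when a power of $f$ kills $M$. The characters of $R'$ are
the characters $\rho$ of $R$ with $\rho(f)\ne 0$, and $C'(\rho)=C(\rho)$ for
each of them. Hence $\Sigma'=\{\rho\in\Sigma\mid\rho(f)\ne 0\}$. Now apply
Lemma~\ref{lem:acyclic} to $C'$.
\end{proof}

\section{Betti numbers of abelian covers}
\label{sect:covers}

We now apply Proposition~\ref{prop:null} to the cellular chain complex of the
cover itself. The notation is that of \S\ref{subsec:notation}.

\subsection{Proof of the criterion}
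\label{subsec:proof}

The next theorem is the first equality in Theorem~\ref{thm:intro}. (If $A$ is
not a quotient of $H$, all the sets in that theorem are empty.)

\begin{theorem}
\label{thm:main}
Let $\nu\colon H\surj A$ be an epimorphism, and let $0\le i\le k$. The Betti
numbers $b_0(X^\nu),\dots,b_i(X^\nu)$ are all finite if and only if
$\im(\hat\nu)\cap V^i(X)$ is finite.
\end{theorem}

\begin{proof}
Since $H$ is finitely generated, there are elements $a_1,\dots,a_m$ that
generate $A$ as a monoid. They generate the algebra $R=\C[A]$, whose
characters are the elements of $\wA$. Let
\[
C=C_\bullet(X^\nu,\C)=C_\bullet(X^{\ab},\C)\otimes_{\C[H]}R,
\]
and define $M$ and $\Sigma$ by \eqref{eq:msigma}. The module $C_j$ is free on
the $j$-cells of $X$, and $R$ is Noetherian, so
$M=\bigoplus_{j\le i}H_j(X^\nu,\C)$ is finitely generated.

For $\rho\in\wA$, associativity of the tensor product gives
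$H_j(C(\rho))=H_j(X,\C_{\rho\circ\nu})$. Also, $H_0(X,\C_\chi)\ne 0$ exactly
when $\chi=1$. Therefore the injection $\hat\nu$ satisfies
\begin{equation}
\label{eq:sigma}
\hat\nu(\Sigma)=\big(\im(\hat\nu)\cap V^i(X)\big)\cup\{1\}.
\end{equation}
It remains to show that the first and last of the following conditions are
equivalent.
\begin{enumerate}
\item \label{c1} $M$ is finite-dimensional over $\C$.
\item \label{c2} For each $s$ there is a nonzero $p_s\in\C[x]$ such that
$p_s(a_s)$ acts nilpotently on $M$.
\item \label{c3} For each $s$ there is a nonzero $p_s\in\C[x]$ such that
$p_s(\rho(a_s))=0$ for all $\rho\in\Sigma$.
\item \label{c4} $\Sigma$ is finite.
\end{enumerate}

\eqref{c1} $\Leftrightarrow$ \eqref{c2}.
Given \eqref{c1}, take $p_s$ to be the minimal polynomial of $a_s$ on $M$.
Given \eqref{c2}, each $a_s$ satisfies on $M$ a nonzero polynomial, namely a
power of $p_s$, of degree $d_s$ say. Then $M$ is spanned over $\C$ by the
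elements $a_1^{e_1}\cdots a_m^{e_m}y$, where $0\le e_s<d_s$ and $y$ runs over
a finite set of $R$-module generators.

\eqref{c2} $\Leftrightarrow$ \eqref{c3}.
This is Proposition~\ref{prop:null} with $f=p_s(a_s)$.

\eqref{c3} $\Leftrightarrow$ \eqref{c4}.
Condition \eqref{c3} says that each function $\rho\mapsto\rho(a_s)$ takes
finitely many values on $\Sigma$, and a character is determined by its values
on $a_1,\dots,a_m$.
\end{proof}

\subsection{The formulation by dimension}
\label{subsec:dim}

For the second equality in Theorem~\ref{thm:intro}, we only need to know that
the intersection is an algebraic set. This is well known
\cite{PS10, Su}; we recall the argument for completeness.

\begin{corollary}
\label{cor:dim}
For $i\le k$, the set $V^i(X)$ is Zariski closed in $\wH$. Moreover,
$[\nu]\notin\Omega^i_A(X)$ if and only if
$\dim(\im(\hat\nu)\cap V^i(X))>0$.
\end{corollary}

\begin{proof}
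Let $c_j$ be the number of $j$-cells of $X$, for $j\le k$, and let
$\partial_j(\chi)$ be the boundary matrix of $X^{\ab}$ evaluated at $\chi$.
Then $H_j(X,\C_\chi)=0$ if and only if, for some $0\le r\le c_j$,
\[
\rank\partial_j(\chi)\ge r \quad\text{and}\quad
\rank\partial_{j+1}(\chi)\ge c_j-r.
\]
Each inequality says that some minor is nonzero at $\chi$. This is an open
condition, even if there are infinitely many $(j+1)$-cells, so $V^i(X)$ is
closed. The subgroup $\im(\hat\nu)=\{\chi\mid\chi(\ker\nu)=1\}$ is closed as
well. An algebraic set has positive dimension exactly when it is infinite,
so Theorem~\ref{thm:main} gives the second claim.
\end{proof}

\section{Further remarks}
\label{sect:further}

We close by relating the argument to the earlier ones and commenting on its
inputs.

\subsection{Recovering the supports}
\label{subsec:supports}

The description of supports from \S\ref{subsec:earlier}\eqref{old2} was not
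used above, but it follows from what we have proved.

\begin{corollary}[{\cite[Theorem~3.6]{PS10}}]
\label{cor:supp}
Let $M=\bigoplus_{j=0}^{i}H_j(X^\nu,\C)$, where $0\le i\le k$. Then $\hat\nu$
maps the zero set of $\ann M\subseteq\C[A]$ onto
$(\im(\hat\nu)\cap V^i(X))\cup\{1\}$.
\end{corollary}

\begin{proof}
By \eqref{eq:sigma} and Corollary~\ref{cor:dim}, the set $\Sigma$ is closed
in $\wA$, so it is the zero set of the ideal of functions vanishing on it.
By Proposition~\ref{prop:null}, that ideal is the radical of $\ann M$.
\end{proof}

Degree $0$ has to be included here. For the universal cover of $S^1$ the
first homology vanishes, whereas $V^1(S^1)=\{1\}$.

\subsection{The ground field and the Nullstellensatz}
\label{subsec:inputs}

\begin{remark}
\label{rem:field}
The only property of $\C$ that we used is that it is algebraically closed.
The same proofs work over any algebraically closed field, with Betti numbers
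and characters taken over that field. Its characteristic may divide the order
of the torsion subgroup of $A$.
\end{remark}

Finally, Theorem~\ref{thm:intro} itself contains a form of the
Nullstellensatz, so an input of this kind is to be expected in any proof.
We see this from a construction of the type used in \cite{DF} and \cite{Wa}.

\begin{example}
\label{ex:null}
Let $n\ge 1$, and choose $g_1,\dots,g_q$ in $\pi_2(T^n\vee S^2)=\Z[\Z^n]$.
Form $X$ by attaching $3$-cells to $T^n\vee S^2$ along these classes, and let
$I$ be the ideal they generate in $R=\C[\Z^n]$. The equivariant chain complex
of the pair $(X,T^n)$ is $(g_1,\dots,g_q)\colon R^q\to R$, placed in degrees
$3$ and $2$. The universal cover of $T^n$ is contractible, and
$H_*(T^n,\C_\chi)=0$ for $\chi\ne 1$. Hence
\[
H_1(X^{\ab},\C)=0,\qquad H_2(X^{\ab},\C)=R/I,\qquad V^2(X)=Z(I)\cup\{1\},
\]
where $Z(I)\subseteq(\C^*)^n$ is the zero set of $I$. For $i=2$ and $\nu$ the
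identity of $\Z^n$, Theorem~\ref{thm:intro} says that $R/I$ is
finite-dimensional if and only if $Z(I)$ is finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM}
M.~F. Atiyah, I.~G. Macdonald,
\emph{Introduction to commutative algebra},
Addison-Wesley, Reading, MA, 1969.

\bibitem{CLO}
D.~Cox, J.~Little, D.~O'Shea,
\emph{Ideals, varieties, and algorithms}, 3rd ed.,
Springer, New York, 2007.

\bibitem{DM}
A.~Dimca, L.~Maxim,
\emph{Multivariable Alexander invariants of hypersurface complements},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3505--3528.

\bibitem{DF}
W.~G. Dwyer, D.~Fried,
\emph{Homology of free abelian covers. I},
Bull. London Math. Soc. \textbf{19} (1987), 350--352.

\bibitem{Ha}
M.~Hashimoto,
\emph{Acyclicity of complexes of flat modules},
Nagoya Math. J. \textbf{192} (2008), 111--118.

\bibitem{PS10}
S.~Papadima, A.~I. Suciu,
\emph{Bieri--Neumann--Strebel--Renz invariants and homology jumping loci},
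Proc. London Math. Soc. \textbf{100} (2010), 795--834; arXiv:0812.2660.

\bibitem{PS14}
S.~Papadima, A.~I. Suciu,
\emph{Jump loci in the equivariant spectral sequence},
Math. Res. Lett. \textbf{21} (2014), 863--883; arXiv:1302.4075.

\bibitem{Ra}
J.~L. Rabinowitsch,
\emph{Zum Hilbertschen Nullstellensatz},
Math. Ann. \textbf{102} (1930), 520.

\bibitem{Su}
A.~I. Suciu,
\emph{Characteristic varieties and Betti numbers of free abelian covers},
Int. Math. Res. Not. (2014), no.~4, 1063--1124; arXiv:1111.5803.

\bibitem{SYZ}
A.~I. Suciu, Y.~Yang, G.~Zhao,
\emph{Homological finiteness of abelian covers},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 101--153;
arXiv:1204.4873. Statement numbers refer to the arXiv version.

\bibitem{Wa}
B.~Wang,
\emph{Examples of topological spaces with arbitrary cohomology jump loci},
arXiv:1304.0239.

\end{thebibliography}

\end{document}
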